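# A short proof of the big Picard theorem for moduli spaces of polarized manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the big Picard theorem for the base of a family of polarized manifolds with semi-ample canonical bundle and quasi-finite moduli map. The proof uses no degeneration theory of Hodge structures, no logarithmic Higgs bundles, no Torelli-type theorem and no Nevanlinna theory. These are replaced by the minimizing property of harmonic forms and one application of the maximum principle.

## 1. Introduction

We work over $\mathbb C$. Let $\Delta$ be the unit disc with coordinate $t$, let $\Delta^*=\Delta\setminus\{0\}$, and put $L=\partial^2/\partial t\,\partial\bar t$.

Let $P_h$ be Viehweg's coarse moduli space of polarized manifolds with semi-ample canonical bundle and Hilbert polynomial $h$ [V, §7.6]. Its points are the pairs (manifold, ample line bundle), up to isomorphism and numerical equivalence. We use nothing else about it.

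**Theorem 1.** *Let $(f:U\to V,\,A)$ be a smooth projective family of such polarized manifolds over a quasi-projective variety $V$, and suppose that the moduli map $V\to P_h$ is quasi-finite. Let $\overline V$ be any projective compactification of $V$. Then every holomorphic map $\gamma:\Delta^*\to V$ extends to a holomorphic map $\Delta\to\overline V$.*

### Previous work

Deng proved Theorem 1 for smooth $V$ [D2, Theorem C]. His paper was merged with work of Lu, Sun and Zuo into [DLSZ], which also allows singular $V$. Brody hyperbolicity had been proved earlier, in increasing generality, by Viehweg–Zuo [VZ], Popa–Taji–Wu [PTW] and Deng [D1].

The proofs in [D2] and [DLSZ] have four stages.

1. Positivity of direct images, fibre products and a cyclic cover produce a logarithmic Viehweg–Zuo Higgs bundle on a compactification of the base.
2. Canonical extensions and the norm estimates of Schmid and Cattani–Kaplan–Schmid control its Hodge metric. This is needed both at the boundary and along the discriminant of the cover.
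3. A generic Torelli-type theorem [D1] and inequalities of Schumacher give a negatively curved Finsler metric.
4. Nevanlinna theory turns the curvature inequality into an extension theorem.

The later generalization by Shentu–Zhao [SZ] also rests on Viehweg–Zuo sheaves and degenerations of Hodge structure.

### What is new

The theorem is known, and our contribution is the proof. We keep the cyclic cover, but use its Hodge theory only where the cover is a smooth family. Three observations make this possible.

* Near the discriminant of the cover, the Hodge norms we need are bounded because harmonic forms minimize the $L^2$ norm and the fibres have constant volume (Lemma 4).
* At the boundary, it suffices to bound a single fibre integral $\int|s|^{2/N}$ (Lemma 3). The maximum principle then controls all the other Hodge norms (Lemma 5). If those norms vanish identically, the argument only gets easier, so no Torelli-type theorem is needed.
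* Each pole of $g\circ\gamma$, for $g$ a rational function on the base, gives an atom of definite size in a locally finite measure on $\Delta$. This reduces Theorem 1 to Picard's classical theorem.

Apart from textbook facts, we quote only the three results in §2. All three already enter the Viehweg–Zuo method [VZ]. The first two are birational statements that hold equally for families with singular fibres, and the third is a local formula.

Several ideas are borrowed. The cyclic cover and the comparison of connecting maps in §5 are due to Viehweg and Zuo. The integral $\int|s|^{2/N}$ goes back to Narasimhan and Simha, and its use as a Hodge norm to Kawamata. For its growth on weakly semistable families, compare [T]. Iterated Kodaira–Spencer norms were combined into one negatively curved metric by To–Yeung [TY], Schumacher and Deng [D1], using weighted sums. We use a maximum instead, together with Ahlfors' supporting metrics [A].

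## 2. The quoted results

Let $\psi:X\to Y$ be a morphism with geometrically integral generic fibre. Its *variation* $\operatorname{Var}(\psi)$ is the least transcendence degree over $\mathbb C$ of an algebraically closed subfield of $\overline{\mathbb C(Y)}$ over which the geometric generic fibre has a birational model. It is unchanged by birational modification and by generically finite base change.

**(K) Kawamata's theorem** [K, Theorem 1.1 and Corollary 1.2]. *Let $\psi:X\to Y$ be a surjective morphism of smooth projective varieties with connected fibres. Suppose that its geometric generic fibre $F$ has a good minimal model, as it does if it is birational to a manifold with semi-ample canonical bundle. Then $\kappa(X,K_{X/Y})\ge\kappa(F)+\operatorname{Var}(\psi)$.*

If $\operatorname{Var}(\psi)=\dim Y>0$, it follows that for every divisor $H$ on $Y$,

$$H^0(X,\,mK_{X/Y}-\psi^*H)\ne0\quad\text{for some }m\ge1.\tag{1}$$

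This is a standard count due to Fujita. After enlarging $H$, we may take it to be a very general very ample divisor. Put $k=\kappa(F)+\dim Y$. Then $h^0(X,mK_{X/Y})$ grows at least like $m^k$ for divisible $m$. Easy addition for $\psi^{-1}H\to H$ gives $h^0(\psi^{-1}H,mK_{X/Y})=O(m^{k-1})$. So some nonzero section vanishes on $\psi^{-1}H$.

**(AK) Weak semistable reduction** [AK, Theorem 0.3]. *Let $\overline U\to\overline W$ be a surjective morphism of projective varieties with geometrically integral generic fibre. Then there exist*

* *a generically finite surjection $\tau:Y\to\overline W$, with $Y$ smooth and projective,*
* *a normal projective modification $X$ of the main component of $\overline U\times_{\overline W}Y$, and*
* *a reduced divisor $D\subset Y$,*

*such that $\psi:X\to Y$ is flat with reduced fibres and $(X,\psi^{-1}D)\to(Y,D)$ is toroidal.*

Toroidal means locally isomorphic to a dominant toric morphism of affine toric varieties with their toric boundaries. As usual, we take these local models in the analytic topology.

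**(G) Griffiths' formulas** ([G, Theorem 5.2]; [Vo, Chapters 6 and 10]). Let $\mathcal Z\to B$ be a smooth projective family of $n$-folds over a domain $B\subset\mathbb C$. Fix a closed real $(1,1)$-form on $\mathcal Z$ that is Kähler on the fibres. For $p+q=n$, let $E^{p,q}$ be the holomorphic bundle of primitive classes in $H^q(Z_t,\Omega^p_{Z_t})$. The Hodge norm of such a class is the $L^2$ norm of its harmonic representative. It is therefore at most the $L^2$ norm of any Dolbeault representative.

*The Gauss–Manin derivative $\nabla_{\partial/\partial t}$ induces holomorphic maps $\theta:E^{p,q}\to E^{p-1,q+1}$. Up to sign, they are the connecting maps of*

$$0\to\Omega^{p-1}_{Z_t}\xrightarrow{dt\wedge}\Omega^p_{\mathcal Z}|_{Z_t}\to\Omega^p_{Z_t}\to0.\tag{2}$$

*If $\theta^*$ is the adjoint of $\theta$, then every holomorphic section $\xi$ of $E^{p,q}$ satisfies, away from its zeros,*

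$$L\log\|\xi\|^2\ \ge\ \frac{\|\theta^*\xi\|^2-\|\theta\xi\|^2}{\|\xi\|^2}.\tag{3}$$

## 3. Reduction to counting poles

**Theorem 2.** *Let $W$ be an irreducible quasi-projective variety. Let $f:U\to W$ be a smooth projective morphism whose fibres are connected and have semi-ample canonical bundle. Suppose that $\operatorname{Var}(f)=\dim W>0$. Let $\gamma:\Delta^*\to W$ be holomorphic with Zariski dense image, and let $g\in\mathbb C(W)$ be nonconstant. Then the meromorphic function $g\circ\gamma$ has only finitely many poles in $0<|t|\le\frac12$.*

*Proof of Theorem 1, assuming Theorem 2.* Let $W\subset V$ be the Zariski closure of $\gamma(\Delta^*)$. It is irreducible, and we may assume $\dim W>0$.

We first recall why the family has maximal variation over $W$. If it did not, spreading out the definition of $\operatorname{Var}$ would give a positive-dimensional subvariety along which the fibres are mutually birational. So for uncountably many $w$ there would be birational maps $\phi_w:F\dashrightarrow U_w$ from one fixed fibre $F$. Since the canonical bundles are nef, these maps are isomorphisms in codimension one [KM, §3.8]. They therefore identify Picard groups, the subgroups $\operatorname{Pic}^0$, and spaces of sections.

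The Néron–Severi group of $F$ is countable, so uncountably many of the bundles $\phi_w^*A_w$ have the same class. For two such points $w,w'$, the map $U_w\dashrightarrow U_{w'}$ pulls $A_{w'}$ back to a bundle numerically equivalent to $A_w$, hence ample. Taking Proj of the section rings shows that this map is an isomorphism. All these points therefore have the same image in $P_h$, contradicting quasi-finiteness.

Now embed $\overline V$ in $\mathbb P^M$, with coordinates chosen so that $x_0\not\equiv0$ on $W$. Suppose that $x=x_i/x_0$ is nonconstant on $W$, and apply Theorem 2 to $x$, $1/x$ and $1/(x-1)$. It shows that $x\circ\gamma$ omits $\infty$, $0$ and $1$ near the puncture. By the classical big Picard theorem, $x\circ\gamma$ is meromorphic at $0$. Hence $\gamma$ extends to a holomorphic map $\Delta\to\mathbb P^M$, whose image lies in $\overline V$ by continuity. ∎

The rest of the paper proves Theorem 2. Let $n\ge1$ be the dimension of the fibres, and let $K=\Omega^n_{U/W}$.

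An $N$-canonical form $s=\varphi\,(dx)^{\otimes N}$ on an $n$-fold, where $dx=dx_1\wedge\dots\wedge dx_n$, defines a measure

$$|s|^{2/N}=|\varphi|^{2/N}\,i^{n^2}dx\wedge d\bar x.$$

Its total mass is invariant under birational maps of projective manifolds. Pointwise norms with respect to a metric will carry a subscript. The letter $C$ denotes positive constants, which may change from line to line.

## 4. A bounded pluricanonical form

**Lemma 3.** *There are a smooth dense Zariski open set $W^\circ\subset W$ on which $g$ is regular, an integer $N\ge1$, a number $\varepsilon>0$, and an algebraic section $s$ of $K^{N}$ over $f^{-1}(W^\circ)$, such that*

$$0<I(w):=\int_{U_w}|s|^{2/N}\le(1+|g(w)|)^{-\varepsilon}\qquad(w\in W^\circ).\tag{4}$$

*Proof.* Compactify $f$ and apply (AK) to obtain $\tau$, $\psi:X\to Y$ and $D$.

*Step 1: every section of $mK_{X/Y}-\psi^*D$ has bounded fibre integrals over $Y\setminus D$.*

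Near a point of $X$, take a toric model with character lattices $M_Y\subset M_X$. Let $\delta$ be a local equation of $D$. Choose regular characters $z_1,\dots,z_n$ whose classes form a basis of $(M_X/M_Y)\otimes\mathbb Q$.

On a toric variety, the logarithmic differentials of a rational basis of characters wedge to a generator of the log canonical sheaf. Since $\psi^*D$ is reduced, it follows that $K_{X/Y}=(K_X+\psi^*D)-\psi^*(K_Y+D)$ is locally generated by

$$\Omega=d\log z_1\wedge\dots\wedge d\log z_n.$$

Together with a basis of $M_Y$, the $z_i$ define an isogeny of tori. So $(z_1,\dots,z_n)$ is boundedly finite-to-one on the local fibres over $Y\setminus D$. Each $z_i$ vanishes only on $\psi^{-1}D$, so it divides a power $(\delta\circ\psi)^e$. Hence $C^{-1}|\delta\circ\psi|^e\le|z_i|\le C$ on a small neighbourhood $O$ of our point. Integrating over this product of annuli gives

$$\int_{X_y\cap O}|\Omega|^2\le C\bigl(1+\bigl|\log|\delta(y)|\bigr|\bigr)^n.$$

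A section of $mK_{X/Y}-\psi^*D$ is locally a bounded multiple of $(\delta\circ\psi)\,\Omega^{m}$, and the factor $|\delta(y)|^{2/m}$ absorbs the logarithm. Finitely many sets $O$ cover $X$, which proves the claim.

*Step 2: choice of a section.*

Let $P$ be the polar divisor of $g\circ\tau$. Apply (1) to a resolution of $X$, with $H=D+P$. Since $X$ is normal, we obtain a nonzero section $\sigma$ of $mK_{X/Y}-\psi^*(D+P)$ on $X$. Step 1 applies both to $\sigma$ and to $g\sigma$. After rescaling $\sigma$, we therefore have, on a dense Zariski open subset of $Y$,

$$0<\int_{X_y}|\sigma|^{2/m}\le\bigl(1+|g(\tau(y))|\bigr)^{-2/m}.\tag{5}$$

*Step 3: descent to $W$.*

Choose a smooth dense Zariski open set $W^\circ\subset W$ on which $g$ is regular and over which $\tau$ is finite étale, say of degree $d$. Shrink it so that every $y\in\tau^{-1}(W^\circ)$ lies outside $D$, satisfies (5), and has $X_y\to U_{\tau(y)}$ birational.

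By birational invariance, $\sigma$ is a relative $m$-canonical form on $U\times_W\tau^{-1}(W^\circ)$, with the same fibre integrals. Let $s$ be its norm:

$$s_w=\prod_{\tau(y)=w}\sigma_y,\qquad N=md.$$

Then $s_w\ne0$, because $U_w$ is irreducible. Hölder's inequality gives

$$I(w)\le\prod_{\tau(y)=w}\Bigl(\int_{U_w}|\sigma_y|^{2/m}\Bigr)^{1/d}\le(1+|g(w)|)^{-2/m}.\qquad∎$$

## 5. Hodge norms along the curve

**Lemma 4.** *After shrinking $W^\circ$, put $\Sigma=\gamma^{-1}(W\setminus W^\circ)$ and $B=\Delta^*\setminus\Sigma$. There are smooth functions $\rho_0,\dots,\rho_{n+1}\ge0$ on $B$, with $\rho_0=I\circ\gamma$ and $\rho_{n+1}=0$, that have the following properties.*

**(a)** *Near every point of $\Delta^*$, including the points of $\Sigma$, the ratios $\rho_j/\rho_0$ are bounded.*

**(b)** *We have $L\log\rho_0\ge-\rho_1/\rho_0$. For $1\le j\le n$, wherever $\rho_j>0$ we also have $\rho_{j-1}>0$ and*

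$$L\log\rho_j\ \ge\ \frac{\rho_j}{\rho_{j-1}}-\frac{\rho_{j+1}}{\rho_j}.$$

The set $\Sigma$ is closed and discrete in $\Delta^*$, because $\gamma$ has Zariski dense image. A priori it may accumulate at $0$.

*Proof.* Let $Z$ be a projective resolution, possibly disconnected, of the cyclic cover $\{\eta^N=s\}$ in the total space of $K|_{f^{-1}(W^\circ)}$. Choose it so that $\pi:Z\to f^{-1}(W^\circ)$ is an $N$-sheeted covering over $\{s\ne0\}$. The tautological section $\eta$ of $\pi^*K$ satisfies $\eta^N=\pi^*s$. Shrink $W^\circ$ so that $Z\to W^\circ$ is smooth.

Let $\omega$ be a Fubini–Study form on $U$. Let $\omega'$ be the sum of $\pi^*\omega$ and a Fubini–Study form on $Z$. Thus $\omega'$ is Kähler and $\omega'\ge\pi^*\omega$.

Pulling back by $\gamma$ gives smooth families

$$\mathcal U\to\Delta^*\qquad\text{and}\qquad\mathcal Z\to B,$$

with fibres $U_t$ and $Z_t$. The first family is smooth over $\Sigma$ too, and this is what will give (a). Since $\omega'$ is closed, the volume $v$ of $Z_t$ does not depend on $t$.

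For a $K^{-1}$-valued form $\alpha$, put

$$\Phi(\alpha)=\eta\cdot\pi^*\alpha.$$

This is a scalar-valued form, and $\Phi$ commutes with $\bar\partial$ and with $dt\wedge$. Let $\alpha_0$ be the section $1$ of $\Omega^n_{\mathcal U/\Delta^*}\otimes K^{-1}=\mathcal O_{\mathcal U}$. Then $\xi_0=\Phi(\alpha_0)$ is the relative holomorphic $n$-form $s^{1/N}$ on $\mathcal Z$, so it is a holomorphic section of $E^{n,0}$. Define

$$\xi_j=\theta^j\xi_0,\qquad\rho_j=\tfrac1N\|\xi_j\|^2.$$

Then $\rho_{n+1}=0$, and $\rho_0=\frac1N\int_{Z_t}\pi^*|s|^{2/N}=I\circ\gamma$.

*Proof of (b).* Let $j\ge1$. If $\xi_j(t)\ne0$, then $\xi_{j-1}(t)\ne0$ and

$$\|\xi_j\|^2=\langle\xi_{j-1},\theta^*\xi_j\rangle\le\|\xi_{j-1}\|\,\|\theta^*\xi_j\|.$$

Hence $\|\theta^*\xi_j\|^2/\|\xi_j\|^2\ge\rho_j/\rho_{j-1}$, and (3) gives the stated inequality. The inequality for $\rho_0$ follows directly from (3).

*Proof of (a).* For every $t\in\Delta^*$ there are exact sequences

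$$0\to\Omega^{p-1}_{U_t}\otimes K^{-1}\xrightarrow{dt\wedge}\Omega^p_{\mathcal U}|_{U_t}\otimes K^{-1}\to\Omega^p_{U_t}\otimes K^{-1}\to0.$$

Split them by $C^\infty$ bundle maps $\alpha\mapsto\tilde\alpha$ defined on all of $\mathcal U$. Starting from $\alpha_0$, apply the usual construction of the connecting map:

$$dt\wedge\alpha_{j+1}=\bar\partial\tilde\alpha_j\quad\text{on each }U_t.$$

This defines $\bar\partial$-closed $(0,j)$-forms $\alpha_j$ on $U_t$ with values in $\Omega^{n-j}_{U_t}\otimes K^{-1}$. They depend smoothly on $t$ throughout $\Delta^*$. In particular, $\sup_{U_t}|\alpha_j|_\omega$ is locally bounded on $\Delta^*$.

For $t\in B$, the form $\Phi(\tilde\alpha_j)$ lifts $\Phi(\alpha_j)$ in (2), and $\bar\partial\,\Phi(\tilde\alpha_j)=dt\wedge\Phi(\alpha_{j+1})$. By (G) and induction, $\Phi(\alpha_j)$ represents $\pm\xi_j(t)$.

Since $\omega'\ge\pi^*\omega$, pulling back by $\pi$ does not increase pointwise norms of forms. Since the harmonic representative has the least $L^2$ norm, we obtain

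$$\|\xi_j(t)\|^2\le\int_{Z_t}|\Phi(\alpha_j)|^2_{\omega'}\,dV_{\omega'}\le v\cdot\sup_{U_t}|\alpha_j|^2_\omega\cdot\sup_{U_t}|s|_\omega^{2/N}.\tag{6}$$

It remains to bound the last factor near a given $a\in\Delta^*$. Choose finitely many product charts $(t,x)$ on $\mathcal U$, with $|x|<3$, such that the sets $|x|<1$ cover $U_t$ for all $t$ near $a$. For $t\in B$, write $s=\varphi(t,x)(dx)^{\otimes N}$ in such a chart. The function $|\varphi(t,\cdot)|^{2/N}$ is plurisubharmonic, so the mean value inequality gives

$$\sup_{|x|<1}|\varphi(t,x)|^{2/N}\le C\int_{|x|<2}|\varphi(t,x)|^{2/N}\,i^{n^2}dx\wedge d\bar x\le C\rho_0(t).$$

Thus $\sup_{U_t}|s|_\omega^{2/N}\le C\rho_0(t)$ for $t\in B$ near $a$. Together with (6), this proves (a). ∎

## 6. The maximum principle

The next lemma uses only (a), (b) and the bound $0<\rho_0\le1$ from (4). Recall that a subharmonic function that is bounded above near an isolated singularity extends subharmonically across it.

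**Lemma 5.** *There is a subharmonic function $u\not\equiv-\infty$ on the whole disc $\Delta$ such that, near each point of $\Delta^*$, we have $u\le\log\rho_0+O(1)$ on $B$.*

*Proof.* If $\rho_1\equiv0$, then $u=\log\rho_0\le0$ is subharmonic on $B$ by (b). It extends across $\Sigma$ and then across $0$, and we are done.

Otherwise, define continuous functions on $B$ by

$$\lambda_j=(j!\,\rho_j)^{1/j}\quad(1\le j\le n),\qquad\lambda=\max_j\lambda_j\not\equiv0.$$

By (a) and $\rho_0\le1$, near each point of $\Delta^*$ we have

$$\lambda^n\le C\rho_0.\tag{7}$$

*Step 1: $\log\lambda$ is subharmonic on $B$.*

Let $b$ be a point with $\lambda(b)>0$, and choose $j$ with $\lambda_j(b)=\lambda(b)$. At $b$ we have $\rho_i\le\lambda^i/i!$ for all $0\le i\le n+1$, with equality for $i=j$. The case $i=0$ is the bound $\rho_0\le1$. So (b) gives, at $b$,

$$L\log\lambda_j\ \ge\ \frac1j\Bigl(\frac\lambda j-\frac\lambda{j+1}\Bigr)\ \ge\ c\lambda,\qquad c=\frac1{n^2(n+1)}.\tag{8}$$

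Thus $\log\lambda_j$ is subharmonic near $b$, lies below $\log\lambda$, and equals it at $b$. Hence $\log\lambda$ satisfies the sub-mean value inequality on small circles about $b$. At zeros of $\lambda$ that inequality is trivial.

*Step 2: $|t|^2\lambda$ is bounded near $0$.*

This is Ahlfors' argument. Fix $t_0\in B$ with $|t_0|<\frac12$ and $\lambda(t_0)>0$. Let $Q\subset\Delta^*$ be the closed disc with centre $t_0$ and radius $R=|t_0|/2$. The set $\Sigma\cap Q$ is finite. For $\mu>0$, put

$$G(t)=\lambda(t)\,\bigl(R^2-|t-t_0|^2\bigr)^2\prod_{a\in\Sigma\cap Q}|t-a|^{\mu}.$$

By (7), $G$ extends continuously to $Q$ and vanishes on $\partial Q$ and on $\Sigma\cap Q$. It therefore attains a positive maximum at an interior point $b\in B$.

Choose $j$ with $\lambda_j(b)=\lambda(b)$. If we replace $\lambda$ by $\lambda_j$ in $G$, then $b$ is still a maximum. Applying $L$ to the logarithm at $b$ and using (8), we get

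$$0\ \ge\ c\lambda(b)-\frac{2R^2}{(R^2-|b-t_0|^2)^2}.$$

Since $|b-a|\le1$ for all $a\in Q$, it follows that $G(t_0)\le G(b)\le2R^2/c$. Letting $\mu\to0$ gives $\lambda(t_0)R^4\le2R^2/c$, that is,

$$|t_0|^2\lambda(t_0)\le8/c.$$

Now put $u=n\log(|t|^2\lambda)$. It is subharmonic on $B$ by Step 1. It extends across $\Sigma$ by (7), and then across $0$ by Step 2. The required inequality also follows from (7). ∎

*Proof of Theorem 2.* Let $a\in\Delta^*$ be a pole of $g\circ\gamma$. By Lemma 5 and (4), near $a$ we have

$$u(t)\le\log I(\gamma(t))+O(1)\le\varepsilon\log|t-a|+O(1).$$

So $u-\varepsilon\log|t-a|$ extends subharmonically across $a$. The Riesz measure $\frac2\pi Lu$ therefore has mass at least $\varepsilon$ at $a$, and $\varepsilon$ does not depend on $a$.

Since $u$ is subharmonic on all of $\Delta$ and $u\not\equiv-\infty$, this measure is finite on $\{|t|\le\frac12\}$. Hence only finitely many poles lie there. This proves Theorem 2, and with it Theorem 1. ∎

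**Remark.** The set $W^\circ$ depends only on $f$ and $g$. Zariski density of $\gamma$ was used only to ensure that $\gamma$ meets $W^\circ$, and §3 needs only finitely many functions $g$. So the proof also recovers the known variant for families that merely have maximal variation: every holomorphic map $\Delta^*\to W$ whose image is not contained in a fixed proper Zariski closed subset extends to a given projective compactification.
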